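\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{predl}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathsf k}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
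\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title{King's conjecture holds up to a retract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth projective toric variety is a retract of a smooth projective toric variety with a full strong exceptional collection of line bundles. The proof rests on a construction that removes stack structure without destroying such collections. If a root stack of a smooth projective variety $X$ has a full strong exceptional collection of line bundles, then so does an explicit iterated blow-up of the product of $X$ with projective spaces. We also show that every smooth projective toric surface is the base of a flat fibration, with a section, whose total space has such a collection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the class of varieties whose derived category is generated by a strong exceptional collection of line bundles. For brevity, we say that such a variety (or stack) \emph{has property~(K)}. We are concerned with two questions.
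\begin{itemize}
\item How large is the class of varieties with property (K)?
\item Can the failure of property (K) be repaired by a geometric construction?
\end{itemize}

Alastair King \cite{Ki} conjectured that all smooth complete toric varieties have property (K). This is false. Lutz Hille and Markus Perling found a counterexample in dimension two \cite{HP1}, and Alexander Efimov found counterexamples among Fano varieties \cite{Ef}. For surfaces the property is very restrictive. By \cite[Theorem 8.2]{HP2}, a toric surface other than $\P^2$ has it exactly when two rounds of blow-ups suffice to obtain the surface from a Hirzebruch surface. Alexey Elagin, Junyan Xu and Shizhuo Zhang \cite{EXZ} showed that the same bound is necessary on weak del Pezzo surfaces of degree at least $3$.

Several weaker forms of King's conjecture are true, and each of them gives up one of its features. Yujiro Kawamata \cite{Ka2} constructed full exceptional collections on smooth projective toric varieties, but they need not be strong or consist of line bundles. Parsa Bakhtary \cite{Ba} proved that a blow-up has a tilting bundle if the variety and the center have one, but the summands may have large rank. The derived category of a smooth projective toric variety $X$ embeds into the Cox category of \cite{Cox}, which is generated by a strong exceptional collection coming from line bundles, but the Cox category is glued from several stacks. Dmitri Orlov \cite{Or} embeds any proper DG category with a full exceptional collection into the derived category of a tower of projective bundles, but the embedding is in general not induced by a morphism of varieties.

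Our main result keeps line bundles, strongness, smooth varieties and morphisms.

\begin{theorem}[Theorem \ref{theorem_retract}]
\label{intro_retract}
Let $X$ be a smooth projective toric variety. There exist a smooth projective toric variety $Y$ with a full strong exceptional collection of line bundles and toric morphisms
$$X\xrightarrow{\ i\ }Y\xrightarrow{\ f\ }X,\qquad f\circ i=\mathrm{id}_X.$$
More precisely, $Y$ has an invariant open subset $X\times\Gm^l$ on which $f$ is the projection.
\end{theorem}

Thus every projective counterexample to King's conjecture is a retract of a variety that satisfies it. No obstruction to property (K) on projective toric varieties can be inherited from images or from retracts. For comparison, multiplying by $\P^1$ achieves nothing of the kind: Xun Lin and Shizhuo Zhang \cite{LZ} proved that a full exceptional collection of line bundles on $X\times \P^1$ forces one on~$X$.

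The proof passes through root stacks. Let $\Delta=\Delta_1+\ldots+\Delta_r$ be a simple normal crossing divisor on a smooth projective variety $X$, not necessarily toric, and let $\bn=(n_1,\ldots,n_r)$ be positive integers. Denote by $X_\bn$ the stack obtained by extracting the root of order $n_j$ along $\Delta_j$ for all $j$. In Section~\ref{section_varieties} we define a smooth projective variety $Y(X,\Delta,\bn)$. It is an iterated blow-up of $X\times\prod_j\P^{n_j-1}$ in centers of codimension two, and its projection to $X$ is flat and has a section.

\begin{theorem}[Theorem \ref{theorem_roots}]
\label{intro_roots}
If $X_\bn$ has a full exceptional (resp.\ full strong exceptional) collection of line bundles, then so does $Y(X,\Delta,\bn)$.
\end{theorem}

In particular, root stacks and smooth projective varieties with property (K) give the same stable birational types. Root stacks are the easier objects to work with, because a blow-up of a stratum of $\Delta$ becomes crepant if the orders of the roots are chosen well. This removes the bound of Hille and Perling on the number of blow-ups.

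\begin{theorem}[Corollaries \ref{cor_toric} and \ref{cor_complexity}]\label{intro_flat}
\leavevmode
\begin{enumerate}
\item Let $X$ be obtained from a smooth projective toric variety with property (K) by any number of blow-ups of orbit closures. For example, $X$ can be any smooth projective toric surface. Then there is a flat morphism $Y\to X$ with a section, whose general fiber is a product of projective spaces, such that $Y$ is a smooth projective toric variety with property (K).
\item Every normal projective rational variety with a torus action of complexity one is the image of a smooth projective variety with property (K), under a morphism whose general fiber is a product of projective spaces.
\end{enumerate}
\end{theorem}

These results stop short of two larger problems. We do not construct a tilting object on an arbitrary smooth projective toric variety itself. Nor do we decide whether property (K) implies rationality, which is the strong case of \cite[Question 1.12(b)]{LZZ}. All varieties in Theorems \ref{intro_retract} and \ref{intro_flat} are rational.

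\medskip
The text is organized as follows. Section~\ref{section_stacks} recalls standard facts about root stacks and weighted blow-ups.

In Section~\ref{section_crepant} we show that the crepant extraction of one divisor takes line bundles to line bundles and preserves the Ext groups between them. Section~\ref{section_fans} produces such extractions from star subdivisions. That crepant toroidal maps of this type induce derived equivalences is a theorem of Kawamata \cite{Ka1}, and the case of cyclic quotient singularities is also treated in \cite{KPS}. Our argument for fullness is that of Bridgeland, King and Reid \cite{BKR}. We give a short direct proof of what we need, since the images of line bundles matter to us.

Sections \ref{section_varieties}--\ref{section_retract} contain the main results. In Section~\ref{section_varieties} we find a projective bundle over a root stack from which a chain of crepant extractions leads to a variety. In Section~\ref{section_strata} we treat blow-ups of strata. A projective fan need not be an iterated star subdivision of the fan of a projective space, but in Section~\ref{section_retract} we show that it is always a subfan and a retract of one. Section~\ref{section_examples} gives examples.

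\section{Root stacks and weighted blow-ups}
\label{section_stacks}

We work over an algebraically closed field $\k$ of characteristic zero. All stacks are of finite type over $\k$. We write $\D^b(\XX)$ for $\D^b(\coh\XX)$. A sequence $(L_1,\ldots,L_s)$ of line bundles is \emph{exceptional} if $\Hom^\bullet(L_a,L_a)=\k$ for all $a$ and $\Hom^\bullet(L_b,L_a)=0$ for $a<b$. It is \emph{strong} if in addition $\Hom^k(L_a,L_b)=0$ for $k\ne0$ and all $a,b$. It is \emph{full} if it generates $\D^b(\XX)$.

Put $\Theta=[\A^1/\Gm]$. An effective Cartier divisor $E$ on a stack $\XX$ defines a morphism $\XX\to\Theta$. The \emph{$m$-th root stack} $q\colon\WW\to\XX$ along $E$ is the base change of the $m$-th power map $\Theta\to\Theta$, see \cite{Ca}. It carries a divisor $\EE$ with $q^*E=m\EE$.

Suppose that $\XX$ is a smooth Deligne--Mumford stack and $E$ is smooth. Locally $\WW$ is the quotient by $\mu_m$ of the cover $z^m=w$, where $w$ is an equation of $E$. The following facts are read off from this description.
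\begin{itemize}
\item The functor $q_*$ is exact, and $\omega_\WW=q^*\omega_\XX((m-1)\EE)$.
\item For any line bundle $M$ on $\WW$, the sheaf $q_*M$ is a line bundle, and
\begin{equation}
\label{eq_round}
q^*q_*M=M(-J),\qquad J=\sum_c j_c\EE_c,\quad 0\le j_c<m,
\end{equation}
where $\EE_c$ are the connected components of $\EE$.
\end{itemize}

A \emph{pair} $(X,\Delta)$ will mean a smooth projective variety with a simple normal crossing divisor $\Delta=\Delta_1+\ldots+\Delta_r$. The corresponding morphism $X\to\Theta^r$ is smooth. The fiber product $X_\bn$ over $X$ of the root stacks of orders $n_j$ along $\Delta_j$ is a smooth proper Deligne--Mumford stack. We call it a \emph{root stack of the pair}. For $\bn=(1,\ldots,1)$ it is $X$ itself. Serre duality holds on $X_\bn$ in its usual form, see \cite{Ni}.

\begin{lemma}
\label{lemma_indec}
Let $\pi\colon X_\bn\to X$ be a root stack of a pair.
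\begin{enumerate}
\item If $B\in\D^b(X_\bn)$ and $\Hom^\bullet(M,B)=0$ for all line bundles $M$, then $B=0$.
\item The category $\D^b(X_\bn)$ is not a direct sum of two nonzero completely orthogonal triangulated subcategories.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be an ample line bundle on $X$.

(1) Applying the assumption to $M\otimes\pi^*H^k$ for all $k\in\Z$, we get $\pi_*(B\otimes M^{-1})=0$ for all $M$. Since $\pi_*$ is exact, the same holds for every cohomology sheaf of $B$. Locally on $X$, a sheaf on $X_\bn$ is a module graded by the characters of $\prod_j\mu_{n_j}$. Its graded pieces are the direct images of its twists by products of the tautological line bundles. Hence $B=0$.

(2) Suppose that such a decomposition is given. A line bundle is indecomposable, so it lies in one of the summands. Any two line bundles have nonzero morphisms to $\pi^*H^k$ for $k\gg0$. Therefore all line bundles lie in the same summand, and the other one vanishes by (1).
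\end{proof}

Let $a_1,\ldots,a_s$ be positive integers, $s\ge2$, and put $m=a_1+\ldots+a_s$. Let $\Gm$ act on $(\A^s\setminus0)\times\A^1$ with weights $(a_1,\ldots,a_s,-1)$. Consider the morphism
\begin{equation}
\label{eq_wbl}
[((\A^s\setminus 0)\times\A^1)/\Gm]\to\A^s,\qquad (x,z)\mapsto y,\quad y_i=x_iz^{a_i}.
\end{equation}
We call $p\colon\WW\to\XX$ a \emph{weighted blow-up of total weight $m$} if, locally on $\XX$ in the smooth topology, it is the base change of (\ref{eq_wbl}) along a smooth morphism to $\A^s$. Its exceptional divisor $\EE$ is given by $z=0$.

\begin{lemma}
\label{lemma_wbl}
Let $p\colon\WW\to\XX$ be a weighted blow-up of total weight $m$ of a smooth Deligne--Mumford stack. Then $\omega_\WW=p^*\omega_\XX((m-1)\EE)$. If $J=\sum_cj_c\EE_c$ with $0\le j_c<m$, then $Rp_*\O_\WW(J)=\O_\XX$.
\end{lemma}
\begin{proof}
Both claims concern natural maps, namely $p^*\omega_\XX\to\omega_\WW$ and $\O_\XX\to Rp_*\O_\WW(J)$. So it suffices to check them for (\ref{eq_wbl}), with $J=j\EE$. In the \'etale chart $x_i=1$ the Jacobian is $\pm a_iz^{m-1}$, which gives the first claim.

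The cohomology of $\O(j\EE)$ is spanned by the Laurent monomials $x^kz^l$ with $l=j+\sum a_ik_i\ge0$. In degree $0$ all $k_i$ are non-negative, in degree $s-1$ all $k_i$ are negative, and there is nothing in other degrees. The monomials of the first kind are $z^jy^k$, and they span a free module of rank one. For the second kind we would have $l\le j-m<0$, so there are none.
\end{proof}

\section{Crepant extractions and exceptional collections}
\label{section_crepant}

\begin{definition}
\label{def_extraction}
Let $\XX$ and $\XX'$ be smooth algebraic stacks. We say that $\XX'$ is a \emph{crepant extraction} of $\XX$ if there are an integer $m$ and a diagram
$$\XX\xleftarrow{\ p\ }\WW\xrightarrow{\ q\ }\XX'$$
in which $p$ is a weighted blow-up of total weight $m$ with exceptional divisor $\EE$, and $q$ is the $m$-th root stack along a smooth divisor $E$ with $q^*E=m\EE$.
\end{definition}

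If the diagram is defined over a stack $\mathcal S$, then its base change along a smooth morphism to $\mathcal S$ is a diagram of the same kind.

\begin{lemma}
\label{lemma_phi}
Suppose that the stacks in Definition~\ref{def_extraction} are Deligne--Mumford, and let
$$\Phi=q_*\circ Lp^*\colon \D^b(\XX)\to\D^b(\XX').$$
Then
\begin{enumerate}
\item $\Phi$ takes line bundles to line bundles;
\item $\Hom^k(\Phi L,\Phi M)\cong\Hom^k(L,M)$ for all line bundles $L,M$ and all $k$;
\item $\Phi(F\otimes\omega_\XX)\cong\Phi(F)\otimes\omega_{\XX'}$ for all $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $\Phi L=q_*p^*L$ is a line bundle, and $q^*\Phi L=p^*L(-J)$ with $J$ as in (\ref{eq_round}). By adjunction and Lemma~\ref{lemma_wbl},
\begin{multline*}
\Hom^k(\Phi L,\Phi M)=\Hom^k(q^*\Phi L,p^*M)=\\
=H^k\bigl(\WW,p^*(L^{-1}\otimes M)(J)\bigr)=H^k(\XX,L^{-1}\otimes M).
\end{multline*}
This proves (1) and (2). The two formulas for $\omega_\WW$ give $p^*\omega_\XX\cong q^*\omega_{\XX'}$, so (3) follows from the projection formula.
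\end{proof}

\begin{predl}
\label{prop_transfer}
Let $\YY$ be a root stack of a pair, for instance a smooth projective variety. Suppose that $\YY$ is obtained from $\XX$ by a chain of crepant extractions of Deligne--Mumford stacks. If $\XX$ has a full exceptional (resp.\ full strong exceptional) collection of line bundles, then so does $\YY$.
\end{predl}
\begin{proof}
Let $\Psi\colon\D^b(\XX)\to\D^b(\YY)$ be the composition of the functors from Lemma~\ref{lemma_phi}. It has the same three properties. Let $(L_a)$ be the given collection. By (1) and (2), $(\Psi L_a)$ is an exceptional collection of line bundles, and it is strong if $(L_a)$ is.

It remains to prove fullness. The bundles $\Psi L_a$ generate an admissible subcategory $\mathcal A\subset\D^b(\YY)$. As $\Psi$ is exact and $(L_a)$ is full, $\mathcal A$ contains the image of $\Psi$. By (3) it contains every $\Psi L_a\otimes\omega_\YY$. Write $\D^b(\YY)=\langle\mathcal A,\mathcal B\rangle$, where $\Hom^\bullet(\mathcal B,\mathcal A)=0$. For $B\in\mathcal B$, Serre duality gives
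$$\Hom^k(\Psi L_a,B)\cong\Hom^{\dim\YY-k}(B,\Psi L_a\otimes\omega_\YY)^*=0.$$
So $\mathcal A$ and $\mathcal B$ are completely orthogonal, and $\mathcal B=0$ by Lemma~\ref{lemma_indec}.
\end{proof}

\section{Stacky fans and star subdivisions}
\label{section_fans}

Let $N$ be a lattice and $T_N=N\otimes\Gm$. A \emph{stacky fan} is a simplicial fan $\Sigma$ whose rays span $N_\R$, with a nonzero lattice vector $b_\rho$ marked on each ray $\rho$. Let $\Sigma(1)$ be the set of rays. Let $U_\Sigma\subset\A^{\Sigma(1)}$ be the set of points whose vanishing coordinates correspond to the rays of a cone of $\Sigma$. The marked vectors define a surjection $\beta\colon\Gm^{\Sigma(1)}\to T_N$. For a subtorus $S\subset T_N$ put
$$\TT(\Sigma,S)=[U_\Sigma/\beta^{-1}(S)].$$

For trivial $S$ this is the toric Deligne--Mumford stack $\TT(\Sigma)$ of \cite{BCS}. In general it is the quotient of $\TT(\Sigma)$ by $S$. If the fan is smooth and $b_\rho=n_\rho v_\rho$ with $v_\rho$ primitive, then $\TT(\Sigma)$ is the root stack of the toric variety with orders $n_\rho$ along the invariant divisors, see \cite{FMN}.

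Suppose that $\varepsilon\colon N\to\Z^r$ is a homomorphism that sends all marked vectors to $\Z_{\ge0}^r$. The monomials $\prod_\rho x_\rho^{\varepsilon_j(b_\rho)}$, $1\le j\le r$, define a morphism
\begin{equation}
\label{eq_theta}
\TT(\Sigma,S)\to\Theta^r.
\end{equation}
If $\varepsilon$ maps $S$ isomorphically onto $\Gm^r$, the base change of (\ref{eq_theta}) to $\A^r$ is $\TT(\Sigma)$. In this case its base change to any variety is a Deligne--Mumford stack.

Let $b_i$, $i\in I$, be the marked vectors of a cone of dimension at least two. Let $b=\sum_{i\in I}c_ib_i$ be a lattice vector with all $c_i>0$. The \emph{star subdivision} $\Sigma'$ of $\Sigma$ at $b$ has one new marked vector, namely $b$. Its cones are the cones $\tau\in\Sigma$ not containing $b$, together with the cones $\tau+\R_{\ge0}b$ for those $\tau$ that lie in a common cone with $b$ but do not contain it. We call the subdivision \emph{crepant} if
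$$\sum_{i\in I}c_i=1.$$

\begin{lemma}
\label{lemma_star}
If $\Sigma'$ is a crepant star subdivision of $\Sigma$, then $\TT(\Sigma',S)$ is a crepant extraction of $\TT(\Sigma,S)$. The corresponding diagram is compatible with the morphisms (\ref{eq_theta}).
\end{lemma}
\begin{proof}
Choose $m>0$ so that all $a_i=mc_i$ are integers. Then $\sum a_i=m$. Put $a_\rho=0$ for $\rho\notin I$. Let $\Sigma''$ be obtained from $\Sigma'$ by marking $mb$ instead of $b$, and let $\WW=\TT(\Sigma'',S)$. Denote the coordinates on $U_{\Sigma''}=U_{\Sigma'}$ by $(x,z)$, where $z$ corresponds to the new ray. The homomorphisms attached to the three stacky fans satisfy
$$\beta''(t,u)=\beta'(t,u^m)=\beta\bigl((t_\rho u^{a_\rho})_\rho\bigr).$$

By the first equality, $(x,z)\mapsto(x,z^m)$ presents $\WW$ as the $m$-th root stack of $\TT(\Sigma',S)$ along the new divisor.

By the second, $y_\rho=x_\rho z^{a_\rho}$ defines a morphism $p\colon\WW\to\TT(\Sigma,S)$. The group $(\beta'')^{-1}(S)$ is the product of $\beta^{-1}(S)$ and a group $\Gm$ that acts on $(x,z)$ with weights $(a_\rho,-1)$. The description of the cones of $\Sigma'$ gives
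$$U_{\Sigma'}=\{(x,z)\mid y\in U_\Sigma,\ (x_i)_{i\in I}\ne0\}.$$
Thus the base change of $p$ to $U_\Sigma$ is the base change of (\ref{eq_wbl}) along the projection $U_\Sigma\to\A^I$.

Finally, the monomials that define (\ref{eq_theta}) for $\Sigma$ and for $\Sigma'$ pull back to those for~$\Sigma''$.
\end{proof}

\begin{lemma}
\label{lemma_frobenius}
Let $X$ be a smooth projective toric variety with property (K), and let $n\ge1$. Then the root stack of order $n$ along all invariant divisors has property (K).
\end{lemma}
\begin{proof}
Multiplying all marked vectors by $n$ replaces $\beta$ by its $n$-th power. So the stack is $[X/G]$, where $G$ is the $n$-torsion subgroup of the torus. Let $(L_a)$ be a full strong exceptional collection of line bundles on $X$, and linearize each $L_a$ for the torus. For characters $\chi,\chi'$ of $G$ we have
$$\Hom^k_{[X/G]}(L_a\otimes\chi,L_b\otimes\chi')=\bigl(\Hom^k_X(L_a,L_b)\otimes\chi^{-1}\chi'\bigr)^G.$$
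Hence the bundles $L_a\otimes\chi$, ordered by $a$, form a strong exceptional collection. If an equivariant complex receives no morphisms from their shifts, then the underlying complex receives none from the shifts of the $L_a$, so it vanishes.
\end{proof}

\section{From root stacks to varieties}
\label{section_varieties}

Let $(X,\Delta)$ be a pair and $\bn=(n_1,\ldots,n_r)$. The components with $n_j=1$ play no role, so we discard them and assume that all $n_j\ge2$.

\begin{definition}
\label{def_Y}
Fix a hyperplane $\Pi_j\subset\P^{n_j-1}$. Let $Y_j$ be obtained from $X\times\P^{n_j-1}$ by $n_j$ blow-ups. The first center is $\Delta_j\times\Pi_j$. Each further center is the intersection of the last exceptional divisor with the strict transform of $\Delta_j\times\P^{n_j-1}$. Put
$$Y(X,\Delta,\bn)=Y_1\times_X\ldots\times_XY_r.$$
\end{definition}

\begin{theorem}
\label{theorem_roots}
Let $Y=Y(X,\Delta,\bn)$ and $l=\sum_j(n_j-1)$.
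\begin{enumerate}
\item $Y$ is a smooth projective variety, flat over $X$. Over $X\setminus\Delta$ it is the product with $\prod_j\P^{n_j-1}$. It contains $X\times\A^l$ as an open subset, so $Y\to X$ has a section. If $X$ is toric and $\Delta$ is invariant, then $Y$ is toric.
\item If $X_\bn$ has a full exceptional (resp.\ full strong exceptional) collection of line bundles, then so does $Y$.
\end{enumerate}
\end{theorem}

The proof is based on two descriptions of one fan. Fix $n\ge2$. Let $F$ be the lattice generated by $f_0,\ldots,f_{n-1}$ with the relation $\sum f_i=0$, and let $N=\Z e\oplus F$. Put
$$v_k=f_0+ke\quad(0\le k\le n),\qquad F_i=\{f_1,\ldots,f_{n-1}\}\setminus\{f_i\}\quad(1\le i\le n-1).$$
We define three stacky fans by listing the marked vectors of their maximal cones. Here $1\le i\le n-1$ and $1\le k\le n$.
\begin{align*}
\Sigma^0_n&:\quad \{e,f_1,\ldots,f_{n-1}\},\quad \{e,v_0\}\cup F_i;\\
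\Sigma^P_n&:\quad \{v_n,f_1,\ldots,f_{n-1}\},\quad \{v_0,v_n\}\cup F_i;\\
\Sigma^Y_n&:\quad \{e,f_1,\ldots,f_{n-1}\},\quad \{e,v_n\}\cup F_i,\quad \{v_{k-1},v_k\}\cup F_i.
\end{align*}
The first one is the fan of $\A^1\times\P^{n-1}$.

\begin{lemma}
\label{lemma_twoways}
\leavevmode
\begin{enumerate}
\item $\Sigma^Y_n$ is obtained from $\Sigma_n^0$ by the star subdivisions at $v_1,\ldots,v_n$, in this order. These are the blow-ups of Definition~\ref{def_Y} for the divisor $0\in\A^1$.
\item $\Sigma^Y_n$ is obtained from $\Sigma_n^P$ by the star subdivisions at $e,v_1,\ldots,v_{n-1}$, in this order. All of them are crepant.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $v_k=e+v_{k-1}$. The $k$-th subdivision is the ordinary blow-up of the orbit closure corresponding to $\{e,v_{k-1}\}$. It replaces $\{e,v_{k-1}\}\cup F_i$ by $\{e,v_k\}\cup F_i$ and $\{v_{k-1},v_k\}\cup F_i$.

(2) Since $f_1+\ldots+f_{n-1}=-f_0$, we have
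$$e=\frac1n(v_n+f_1+\ldots+f_{n-1}).$$
There are $n$ summands, so the first subdivision is crepant. It replaces the first cone of $\Sigma_n^P$ by $\{e,f_1,\ldots,f_{n-1}\}$ and the cones $\{e,v_n\}\cup F_i$. Next, for $1\le k\le n-1$,
$$v_k=\frac{n-k}{n-k+1}\,v_{k-1}+\frac1{n-k+1}\,v_n.$$
So the subdivision at $v_k$ is crepant. It replaces $\{v_{k-1},v_n\}\cup F_i$ by $\{v_{k-1},v_k\}\cup F_i$ and $\{v_k,v_n\}\cup F_i$.
\end{proof}

Let $\varepsilon\colon N\to\Z$ be the coefficient of $e$, and let $S\subset T_N$ be the subtorus corresponding to $\Z e$. We regard $\TT(\Sigma^P_n,S)$ and $\TT(\Sigma^Y_n,S)$ as stacks over $\Theta$ by means of (\ref{eq_theta}).

\begin{lemma}
\label{lemma_bundle}
The morphism $\TT(\Sigma_n^P,S)\to\Theta$ is the projectivization of a vector bundle of rank $n$ on $\Theta$, followed by the $n$-th power map $\Theta\to\Theta$.
\end{lemma}
\begin{proof}
Let $s,x_0,\ldots,x_{n-1}$ be the coordinates corresponding to $v_n,f_0,\ldots,f_{n-1}$. Then $U_{\Sigma_n^P}=\A^1\times(\A^n\setminus0)$. The projection of $v_n$ to $F$ is $f_0$, so
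$$\beta^{-1}(S)=\{(\lambda,t_0,\ldots,t_{n-1})\mid\lambda t_0=t_1=\ldots=t_{n-1}\}.$$
Dividing first by the subgroup $\lambda=1$, we get $[(\A^1\times\P^{n-1})/\Gm]$, where
$$\lambda\cdot(s;\,x_0:x_1:\ldots:x_{n-1})=(\lambda s;\,\lambda^{-1}x_0:x_1:\ldots:x_{n-1}).$$
This is the projectivization of a vector bundle on $[\A^1/\Gm]$. The morphism (\ref{eq_theta}) is given by $s^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_roots}]
(1) Blow-ups commute with flat base change. So Lemma~\ref{lemma_twoways}(1) gives
$$Y=X\times_{\Theta^r}\prod_j\TT(\Sigma^Y_{n_j},S).$$
The product on the right is smooth and is flat over $\Theta^r$, and $X\to\Theta^r$ is smooth. Hence $Y$ is smooth and is flat over $X$. It is projective by construction. All centers lie over $\Delta_j\times\Pi_j$, which gives the two open subsets in the statement. By flatness, every component of $Y$ meets the preimage of $X\setminus\Delta$, so $Y$ is irreducible. Flatness also shows that $Y$ is obtained from $X\times\prod_j\P^{n_j-1}$ by performing the blow-ups for $j=1,\ldots,r$ in turn. In the toric case all their centers are invariant.

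(2) Consider the stack
$$\PP=X\times_{\Theta^r}\prod_j\TT(\Sigma^P_{n_j},S).$$
Apply Lemmas \ref{lemma_twoways}(2) and \ref{lemma_star} to one factor at a time, and make the smooth base change $X\to\Theta^r$. We see that $Y$ is obtained from $\PP$ by a chain of crepant extractions of Deligne--Mumford stacks. By Proposition~\ref{prop_transfer}, it suffices to construct a collection on $\PP$. This is done in the same way as for projective bundles over varieties \cite{CM}.

By Lemma~\ref{lemma_bundle}, $g\colon\PP\to X_\bn$ is a fiber product of projectivizations of vector bundles of ranks $n_1,\ldots,n_r$. For $k\in\Z^r$, denote by $\O(k)$ the corresponding product of powers of the relative hyperplane bundles, and put $|k|=\sum k_j$. Let $(L_a)$ be the given collection on $X_\bn$, and let $H$ be the pull-back to $X_\bn$ of an ample line bundle on $X$. Consider the line bundles
$$L_{k,a}=\O(k)\otimes g^*(L_a\otimes H^{|k|}),\qquad 0\le k_j\le n_j-1,$$
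ordered lexicographically by $k$ and then by $a$. The projective bundle theorem, which holds over stacks \cite[Theorem 6.7 and Corollary 6.8]{BS}, says that the subcategories $\O(k)\otimes g^*\D^b(X_\bn)$ form a semiorthogonal decomposition of $\D^b(\PP)$. So the $L_{k,a}$ form a full exceptional collection.

Suppose that $(L_a)$ is strong. For $k=k'$ we have $\Hom^\bullet(L_{k,a},L_{k',b})=\Hom^\bullet(L_a,L_b)$. If some $k'_j<k_j$, all Ext groups vanish. Otherwise $\delta=k'-k$ is nonzero with non-negative entries, and $Rg_*\O(\delta)$ is a vector bundle $V_\delta$. Then
$$\Hom^i(L_{k,a},L_{k',b})=H^i\bigl(X_\bn,V_\delta\otimes L_a^{-1}\otimes L_b\otimes H^{|\delta|}\bigr),\qquad|\delta|\ge1.$$
There are finitely many triples $(\delta,a,b)$, and the direct image to $X$ is exact. By Serre vanishing on $X$, all these groups vanish for $i>0$ once $H$ is replaced by a high power.
\end{proof}

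\begin{remark}
The stabilizers of $\TT(\Sigma_n^P)=[(\A^1\times\P^{n-1})/\mu_n]$ explain the choice of the bundle. There is one isolated fixed point, of type $\frac1n(1,\ldots,1)$ in dimension $n$, and a fixed locus of transversal type $\frac1n(1,-1)$. Both quotient singularities have crepant resolutions.
\end{remark}

\section{Blow-ups of strata}
\label{section_strata}

A \emph{stratum} of a pair $(X,\Delta)$ is a connected component of $\bigcap_{i\in I}\Delta_i$, where $|I|\ge2$. The blow-up of a stratum, with the reduced preimage of $\Delta$, is again a pair.

\begin{lemma}
\label{lemma_stratum}
Let $X'\to X$ be the blow-up of a stratum $Z\subset\bigcap_{i\in I}\Delta_i$. Suppose that
$$\sum_{i\in I}\frac1{n_i}=\frac1{n_0}$$
for an integer $n_0$. Let $\bn'$ assign the order $n_0$ to the exceptional divisor and the order $n_j$ to the strict transform of $\Delta_j$. Then $X'_{\bn'}$ is a crepant extraction of $X_\bn$.
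\end{lemma}
\begin{proof}
Take the positive orthant in $N=\Z^r$ with the marked vectors $b_j=n_je_j$, and put $\varepsilon=\mathrm{id}$, $S=T_N$. The base change of (\ref{eq_theta}) to $X$ is $X_\bn$. The star subdivision at
$$b=n_0\sum_{i\in I}e_i=\sum_{i\in I}\frac{n_0}{n_i}\,b_i$$
is crepant. It corresponds to the root stack, with orders $\bn'$, of the blow-up of the whole intersection $\bigcap_{i\in I}\Delta_i$. So Lemma~\ref{lemma_star} gives the required diagram over the complement of the other components of this intersection. Both arrows are isomorphisms away from $Z$, and we extend them by the identity.
\end{proof}

\begin{theorem}
\label{theorem_strata}
Let $(X,\Delta)$ be a pair such that $X_{(n,\ldots,n)}$ has property (K) for all $n$. Let $(X',\Delta')$ be obtained from it by a sequence of blow-ups of strata. Then there are orders $\bn'$ such that $X'_{\bn'}$ and the variety $Y(X',\Delta',\bn')$ have property (K).
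\end{theorem}
\begin{proof}
Define the \emph{height} of a boundary divisor inductively. The components of $\Delta$ have height $1$. A strict transform keeps its height. The height of an exceptional divisor is the sum of the heights of the components that contain the center.

Let $n$ be a common multiple of all heights. On every intermediate pair, give a divisor of height $h$ the order $n/h$. The hypothesis of Lemma~\ref{lemma_stratum} then holds at each step. So $X'_{\bn'}$ is obtained from $X_{(n,\ldots,n)}$ by a chain of crepant extractions. Now apply Proposition~\ref{prop_transfer} and Theorem~\ref{theorem_roots}.
\end{proof}

\begin{corollary}
\label{cor_toric}
Let $X'$ be obtained from a smooth projective toric variety with property (K) by blow-ups of orbit closures. Then there is a flat toric morphism $Y\to X'$ with a section, whose general fiber is a product of projective spaces, such that $Y$ is smooth, projective and has property (K). This applies to every smooth projective toric surface.
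\end{corollary}
\begin{proof}
Combine Lemma~\ref{lemma_frobenius} with Theorems \ref{theorem_strata} and \ref{theorem_roots}(1). A smooth projective toric surface is an iterated toric blow-up of $\P^2$ or of a Hirzebruch surface, and these have property (K).
\end{proof}

\begin{corollary}
\label{cor_complexity}
Let $V$ be a normal projective rational variety of dimension $d$ with an effective action of a torus $T$ of dimension $d-1$. Then there is a surjective morphism $Y\to V$, whose general fiber is a product of projective spaces, such that $Y$ is smooth, projective and has property (K).
\end{corollary}
\begin{proof}
The variety $V$ is equivariantly birational to $C\times T$ for a curve $C$, and $C$ is rational by L\"uroth's theorem. This gives a birational map $X=(\P^1)^d\dashrightarrow V$. Embed $V$ equivariantly into a projective space with semi-invariant coordinates. The ratios of the coordinates are products of a rational function on $C$ and a character of $T$. Their divisors on $X$ are supported on a finite union $\Delta$ of fibers of the $d$ projections $X\to\P^1$. So the base ideal of the map is a sum of ideals of effective divisors supported on $\Delta$. By a theorem of Goward \cite{Go}, such an ideal becomes invertible after a sequence of blow-ups of strata of codimension two. We obtain a pair $(X',\Delta')$ and a birational morphism $X'\to V$.

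Every root stack of $(X,\Delta)$ is a product of weighted projective lines. A weighted projective line has property (K) by \cite[Proposition 4.1]{GL}. By the K\"unneth formula, the exterior products of the members of these collections form a strong exceptional collection. It generates all exterior products of line bundles, that is, all line bundles on the product. Hence it is full by Lemma~\ref{lemma_indec}(1), and Theorem~\ref{theorem_strata} applies.
\end{proof}

\section{Toric varieties as retracts}
\label{section_retract}

Let $X$ be a smooth projective toric variety of positive dimension, with fan $\Sigma$ in $N_\R$. Choose an ample invariant divisor, which is automatically very ample. Let $u_0,\ldots,u_M$ be the lattice points of its polytope. Consider the map
$$N\to N'=\Z^{M+1}/\Z(1,\ldots,1),\qquad v\mapsto(\langle u_0,v\rangle,\ldots,\langle u_M,v\rangle).$$
The differences $u_i-u_j$ generate the dual lattice of $N$. So this map identifies $N$ with a direct summand of $N'$. Fix a projection $\pi\colon N'\to N$.

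In the next two lemmas fans are unmarked, and the star subdivision at a vector on an existing ray is understood to change nothing. We say that a complete simplicial fan $\Lambda$ in $N'_\R$ \emph{cuts out} $\Sigma$ if $\tau\cap N_\R\in\Sigma$ for all $\tau\in\Lambda$.

\begin{lemma}
\label{lemma_subfan}
Let $\Lambda_0$ be the fan of $\P^M$ in $N'_\R$. Let $\Lambda_1$ be obtained from $\Lambda_0$ by the star subdivisions at the primitive generators of all rays of $\Sigma$, in any order. Then $\Sigma$ is a subfan of $\Lambda_1$.
\end{lemma}
\begin{proof}
A cone of $\Lambda_0$ consists of the vectors whose coordinates with indices in a given nonempty set are all minimal. Its intersection with $N_\R$ consists of the linear functions that attain their minimum on the polytope at all the corresponding lattice points. This is the normal cone of the smallest face containing these points. Thus $\Lambda_0$ cuts out $\Sigma$.

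Suppose that $\Lambda$ cuts out $\Sigma$, and let $v$ generate a ray of $\Sigma$. We claim that the star subdivision of $\Lambda$ at $v$ also cuts out $\Sigma$. A new cone has the form $\tau+\R_{\ge0}v$, where $\tau$ is a face of a cone $\tau'\in\Lambda$ containing $v$. Since $v\in N_\R$,
$$(\tau+\R_{\ge0}v)\cap N_\R=(\tau\cap N_\R)+\R_{\ge0}v.$$
Both summands on the right are cones of $\Sigma$ contained in $\tau'\cap N_\R\in\Sigma$, so they are faces of this cone. It is simplicial, so their sum is also a face. This proves the claim.

Therefore $\Lambda_1$ cuts out $\Sigma$. Let $\sigma\in\Sigma$, and let $\tau\in\Lambda_1$ contain a point of the relative interior of $\sigma$. Then the cone $\tau\cap N_\R\in\Sigma$ contains $\sigma$. The rays of $\sigma$ are rays of $\Lambda_1$ and lie in $\tau$, so they are edges of $\tau$. As $\tau$ is simplicial, $\sigma$ is a face of $\tau$.
\end{proof}

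\begin{lemma}
\label{lemma_Z}
There is a smooth projective fan $\Lambda$, obtained from $\Lambda_0$ by star subdivisions, such that $\Sigma$ is a subfan of $\Lambda$ and $\pi$ is a morphism of fans $\Lambda\to\Sigma$.
\end{lemma}
\begin{proof}
Any fan can be made smooth by star subdivisions that leave its smooth cones unchanged \cite[Theorem 11.1.9]{CLS}. Applying this to $\Lambda_1$, we get a smooth projective toric variety $Z_2$ whose fan contains $\Sigma$. The subfan $\Sigma$ defines an open subset $X\times T_{\ker\pi}\subset Z_2$.

The rational map $Z_2\dashrightarrow X$ induced by $\pi$ is regular on this subset. Consider the base ideal of the mobile linear system that defines it. This ideal is torus-invariant, and its zero set is the indeterminacy locus. By functorial principalization \cite[Chapter 3]{Ko}, it becomes invertible after a sequence of blow-ups whose centers are smooth, torus-invariant and lie over its zero set. Such centers are disjoint unions of orbit closures. So these blow-ups are star subdivisions, and they do not change the subfan $\Sigma$.
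\end{proof}

\begin{theorem}
\label{theorem_retract}
Let $X$ be a smooth projective toric variety. There exist a smooth projective toric variety $Y$ with property (K), a toric morphism $f\colon Y\to X$ and an invariant open subset $X\times\Gm^l\subset Y$ on which $f$ is the projection. In particular, $X=X\times\{1\}$ is a retract of $Y$.
\end{theorem}
\begin{proof}
Let $Z$ be the toric variety of the fan $\Lambda$ from Lemma~\ref{lemma_Z}, and let $\Delta$ be its boundary. Let $h\colon N'_\R\to\R$ be the function that is linear on the cones of $\Lambda_0$ and equals $1$ on the primitive generators of its rays. It takes positive integer values on nonzero lattice vectors, and it is linear on the cones of every subdivision of $\Lambda_0$.

Let $n$ be a common multiple of the numbers $h(v)$, where $v$ runs over the primitive generators of the rays of $\Lambda$. On each ray mark the vector
$$b_v=\frac n{h(v)}\,v,\qquad\text{so that}\quad h(b_v)=n.$$
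This turns every fan in the chain from $\Lambda_0$ to $\Lambda$ into a stacky fan. Consider a step of the chain, say the subdivision at $b=\sum c_ib_i$. Applying $h$, we get $n=n\sum c_i$. So every step is crepant.

The first stack in the chain is the root stack of $\P^M$ of order $n$ along the coordinate hyperplanes. It has property (K) by Beilinson's theorem and Lemma~\ref{lemma_frobenius}. The last one is the root stack $Z_\bn$ with orders $n/h(v)$. By Lemma~\ref{lemma_star} and Proposition~\ref{prop_transfer}, $Z_\bn$ has property (K).

By Theorem~\ref{theorem_roots}, $Y=Y(Z,\Delta,\bn)$ is a smooth projective toric variety with property (K). Let $f$ be the composition $Y\to Z\to X$. The variety $Y$ contains the product of $Z$ with an affine space as an open subset, and $Z$ contains $X\times T_{\ker\pi}$. This gives the required open subset.
\end{proof}

\section{Examples}
\label{section_examples}

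\begin{example}
Let $X=\P^1$, let $\Delta$ be a point and take the root of order $n$. The root stack has a full strong exceptional collection of $n+1$ line bundles. The variety $Y$ is obtained from $\P^1\times\P^{n-1}$ by $n$ blow-ups, each center after the first lying in the previous exceptional divisor. Theorem~\ref{theorem_roots} gives a full strong exceptional collection of $n(n+1)$ line bundles on $Y$. This agrees with the Euler characteristic $2n+n(n-1)$. For $n=2$ we get a surface with two infinitely near blow-ups, which is within the bound of Hille and Perling.
\end{example}

\begin{example}
The counterexample of \cite{HP1} is obtained from $\mathbb F_2$, with rays $(1,0)$, $(0,1)$, $(-1,2)$, $(0,-1)$, by adding the rays $(1,-1)$, $(2,-1)$, $(3,-1)$. The new rays have heights $2,3,4$. In the proof of Theorem~\ref{theorem_strata} we can take $n=12$, which gives the orders $12,12,12,12,6,4,3$. So this surface is the base of a flat fibration with a section whose total space has property (K) and dimension $2+4\cdot11+5+3+2=56$. We have not tried to make the dimension small.
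\end{example}

\end{document}
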